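\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\gt}{\tilde g}
\newcommand{\Mt}{\widetilde M}
\newcommand{\Mb}{\overline M}

\begin{document}
\title{Multiple Higgs peaks in the minimal SUSY $B-L$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $B-L$ Supersymmetric Standard Model (BLSSM) is known to allow a double Higgs peak. We determine how many peaks it allows when the $Z'$ and the second Higgs doublet are heavy, working at tree level with the leading top/stop correction. The maximum is two with $R$-parity, five if $R$-parity is spontaneously broken and nine if CP is violated too. Moreover, the masses and signal strengths of up to six peaks (four without CP violation) can be prescribed at will, subject to a mild condition which, for $\tan\beta=5$, holds for all masses between 85 and 169 GeV. We construct the soft terms explicitly and prove that the vacuum is the global minimum of the Higgs--sneutrino potential, for any non-zero gauge kinetic mixing and every sufficiently large $Z'$ mass.
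\end{abstract}
\maketitle

\section{Introduction}

Since the discovery of the 125 GeV Higgs boson at the Large Hadron Collider (LHC), several small excesses have raised the question of whether it has light companions. Abdallah, Khalil and Moretti \cite{AKM} addressed an early CMS excess by exhibiting a point of the $B-L$ Supersymmetric Standard Model (BLSSM) with CP-even Higgs bosons at 125 and 136.5 GeV. The second state is a singlet of the Standard Model (SM) gauge group, made visible by gauge kinetic mixing \cite{OPS,HKM}. The Run 2 four-lepton search of CMS finds no significant excess above 130 GeV \cite{CMS4l}, and attention has moved to 95 GeV, where CMS reports a local $2.9\sigma$ excess in $\gamma\gamma$ \cite{CMS95}.

The BLSSM can place its second peak there as well \cite{ADKM,DCDM,ZYGZF}. In particular, the scan of Ref.~\cite{ZYGZF} describes the 95 and 125 GeV data at the $2\sigma$ level, provided the kinetic mixing coupling obeys $\gt\lesssim-0.3$ and $M_{Z'}/|\gt|\lesssim16.5$ TeV. An enlarged $B-L$ model has also been considered \cite{Dong}. These studies are numerical and concern one additional light state. To our knowledge, it has not been established how many peaks the BLSSM can produce, or which masses and rates they can have.

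To answer this one must allow a right-handed sneutrino to acquire a Vacuum Expectation Value (VEV). This breaks $R$-parity, and it is known to occur in part of the BLSSM parameter space \cite{FS,COPS}. Sneutrino--Higgs mixing has been studied in other models, where it arises from $D$-terms \cite{EFS} or from a superpotential coupling to the doublets \cite{BHM}. Supersymmetry (SUSY) breaking is also known to prevent the $D$-term of a heavy gauge boson from decoupling \cite{BDKT}. Finally, singlets with freely chosen couplings can produce arbitrary Higgs line shapes \cite{vdB}. The difficulty in the BLSSM is that this freedom is absent. The singlets reach the doublets through a single $D$-term, proportional to $\gt$, and their quartic couplings are fixed by SUSY.

We show that this one $D$-term suffices. With no new fields, but with general soft terms, three to six peaks can be given prescribed masses and rates, however small $\gt\neq0$ is and however heavy the $Z'$.

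Sect.~II bounds the number of peaks. In Sect.~III we construct a family of vacua and prove that they are global minima. Sect.~IV contains the main result and a triple-peak benchmark, Sect.~V shows that the bounds of Sect.~II are attained, and Sect.~VI concludes.

\section{Counting light Higgs bosons in the BLSSM}

The SM singlets of the model are two Higgs fields $\chi_{1,2}$ and three right-handed sneutrinos $N=(N_1,N_2,N_3)$. Their superpotential is $\hat\chi_1\hat N^TY_N\hat N+\mu'\hat\chi_1\hat\chi_2$, with $\mu'$ real. We neglect the tiny Dirac neutrino Yukawa coupling and set the other sfermion fields to zero. With $g\equiv g_{BL}$ and $g_z^2=g_1^2+g_2^2$, define
\begin{equation}
U=|H_1|^2-|H_2|^2,\quad X=|\chi_1|^2,\quad S=N^\dagger N,\quad
D=g\left(X-|\chi_2|^2-\tfrac12S\right)+\tfrac12\gt\,U .
\end{equation}
The gauge couplings are normalised as in Refs.~\cite{AKM,OPS}. The potential is
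\begin{align}
V={}&V_H+\tfrac12D^2+|N^TY_NN+\mu'\chi_2|^2+4X|Y_NN|^2+(\mu'^2+m_{\chi_1}^2)X+m_{\chi_2}^2|\chi_2|^2\nonumber\\
&+N^\dagger m_N^2N+\left(\chi_1N^TT_NN-B_{\mu'}\chi_1\chi_2+{\rm h.c.}\right),\label{V}\\
V_H={}&\sum_{i=1,2}(|\mu|^2+m_{H_i}^2)|H_i|^2-(B_\mu H_2^{c\dagger}H_1+{\rm h.c.})+\tfrac18g_z^2U^2+\tfrac12g_2^2|H_1^\dagger H_2|^2+\lambda_t|H_2|^4 .\nonumber
\end{align}
Here $H_2^c$ is the conjugate doublet and $\lambda_t\ge0$ is the leading top/stop correction, which we treat as a parameter. All our results refer to this potential. Throughout, $g>0$, $\gt\ne0$ and $\tan\beta>1$ are fixed, and $v=246$ GeV.

Let $\delta f=f-\langle f\rangle$ denote the finite departure of any quantity from its vacuum value, and put $D_0=\langle D\rangle$ and $m_A^2=2B_\mu/\sin2\beta$. The doublet minimisation conditions fix $m^2_{H_{1,2}}$ so that $V_H+\frac12\gt D_0U$ equals, up to a constant,
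\begin{equation}
\hat V_H=m_A^2\left|H_1\sin\beta-H_2^c\cos\beta\right|^2+\tfrac18g_z^2\,\delta U^2+\tfrac12g_2^2|H_1^\dagger H_2|^2+\lambda_t\left(\delta|H_2|^2\right)^2 .\label{VH}
\end{equation}
Let $h$ be the CP-even doublet field along the VEV, $H$ the orthogonal one and $A$ the pseudoscalar. To first order, $\delta U=v(h\cos2\beta-H\sin2\beta)$. Three masses will recur:
\begin{equation}
\Mb=\tfrac12g_zv|\cos2\beta|\simeq M_Z|\cos2\beta|,\qquad
\Mt=\tfrac12\gt v\cos2\beta,\qquad
m_{h0}^2=\Mb^2+2\lambda_tv^2\sin^4\beta .
\end{equation}

The \emph{weight} $w_i$ of a mass eigenstate is its squared $h$ component. We consider local minima of $V$ in the \emph{decoupling limit}, $M_{Z'},m_A\to\infty$ with $\lambda_t$ bounded. A \emph{peak} is a state whose mass stays finite and whose weight stays non-zero. Its couplings to SM particles are $\sqrt{w_i}$ times those of a SM Higgs boson. For a set of peaks we write
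\begin{equation}
\langle m^{\pm2}\rangle=\sum_iw_im_i^{\pm2},\qquad \Sigma=\langle m^2\rangle-\langle m^{-2}\rangle^{-1}\ge0 .
\end{equation}
The quantity $\Sigma$ measures the spread of the spectrum and vanishes for a single peak.

\medskip\noindent{\bf Proposition.} \emph{There are at most nine peaks, and at most five if all parameters and VEVs are real. If $\langle N\rangle=0$ there are at most two, and they satisfy}
\begin{equation}
\Sigma\le\Mt^2 .\label{RPC}
\end{equation}

\noindent\emph{Proof.} The neutral mass matrix has the form
\begin{equation}
{\cal M}=({\cal M}_H\oplus{\cal M}_S)+\nabla D\,\nabla D^T,\qquad \nabla D=\Mt\,(e_h-\tan2\beta\;e_H)+M_B\,u .
\end{equation}
Here ${\cal M}_H$ is the Hessian of $\hat V_H$, ${\cal M}_S$ acts on the singlets, $u$ is a unit singlet vector and $M_B^2=M_{Z'}^2+{\cal O}(v^2)$. The sum of $w_im_i^2$ over all states is ${\cal M}_{hh}=m_{h0}^2+\Mt^2$. This is bounded, so the weights of the peaks add up to one.

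Since ${\cal M}\ge0$ and ${\cal M}_{hu}=\Mt M_B$, we have ${\cal M}_{uu}\ge L^2\equiv\Mt^2M_B^2/{\cal M}_{hh}$. Also ${\cal M}_{HH}\ge m_A^2$, and $|{\cal M}_{uH}|\le m_AL/2$ as soon as $m_A^2\ge4{\cal M}_{hh}\tan^22\beta$. The field $A$ is an eigenstate of mass $m_A$. Hence ${\cal M}\ge\frac12\min(L^2,m_A^2)$ on the span of $u$, $H$ and $A$, and three eigenvalues diverge by the min--max principle. There are 14 real neutral fields, two of which are Goldstone modes, so at most nine physical states stay light. For real parameters and VEVs, $h$ lies in a CP-even block of seven fields that contains $u$ and $H$. This leaves five.

If $\langle N\rangle=0$, the sneutrinos do not mix with $h$ and the phases in the $\chi$ sector can be removed. The CP-even block has four fields, which leaves two. The CP-even $\chi$ block of ${\cal M}_S$ has the same eigenvalues as the CP-odd $\chi$ mass matrix, so it is non-negative. Summing over all CP-even states then gives
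\begin{equation}
\sum_i\frac{w_i}{m_i^2}=\sup_\phi\left(2\phi_h-\phi^T{\cal M}\phi\right)\le({\cal M}_H^{-1})_{hh}=\frac1{m_{h0}^2}+{\cal O}(m_A^{-2}).
\end{equation}
The peaks thus obey $\langle m^{-2}\rangle^{-1}\ge m_{h0}^2$ and $\langle m^2\rangle\le m_{h0}^2+\Mt^2$, which proves Eq.~(\ref{RPC}). $\square$

\medskip
A third peak therefore requires a sneutrino VEV. Without one, even the second is restricted. For the values $\gt=-0.12$ and $\tan\beta=5$ of Ref.~\cite{AKM}, Eq.~(\ref{RPC}) limits a singlet-like 95.4 GeV companion of the 125.1 GeV state to $w<0.043$.

\section{A global minimum with a sneutrino VEV}

We take
\begin{equation}
Y_N=y\begin{pmatrix}0&1&0\\1&0&0\\0&0&1\end{pmatrix},\qquad
\langle\chi_1\rangle=x_0,\qquad\langle\chi_2\rangle=z_0=\tau x_0,\qquad\langle N\rangle=N_0=(\nu,0,0),\label{vac}
\end{equation}
with $y,x_0,\nu>0$ and $0<\tau=\cot\beta'<1$. Then $M_B^2=2g^2(x_0^2+z_0^2+\nu^2/4)$. We abbreviate
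\begin{equation}
\omega=1-\tau^2,\qquad\lambda=4y^2/\omega,\qquad p=\lambda\nu^2 .
\end{equation}
Write $N=N_0+(n^R+in^I)/\sqrt2$ and collect the five components other than $n_1^R$ in
\begin{equation}
n=(n_2^R,\;n_3^R,\;n_3^I,\;n_1^I,\;n_2^I).
\end{equation}
Any real symmetric $5\times5$ matrix $Q$ determines a Hermitian matrix $E$ and a complex symmetric matrix $F$ through
\begin{equation}
\tfrac12n^TQn=N^\dagger EN+\re(N^TFN).
\end{equation}
Both are real if $Q$ does not mix $n^R$ with $n^I$. Put $f_0=\nu^2\,\re F_{11}$. Given $Q$ and one more real parameter $\hat m^2$, we choose the soft terms
\begin{align}
B_{\mu'}&=\tau(\hat m^2+\mu'^2),& m_{\chi_1}^2&=\tau B_{\mu'}-\mu'^2-4y^2\nu^2-\frac{f_0}{2x_0^2}-gD_0,& m_{\chi_2}^2&=\hat m^2+gD_0,\nonumber\\
T_N&=\frac{F}{2x_0}-\tau\mu'Y_N,& m_N^2&=E+\tfrac12gD_0-4y^2x_0^2 .\label{soft}
\end{align}

A $B-L$ transformation makes $\chi_1=x\ge0$. Set $\zeta=\chi_2-\tau x$ and $\Delta=\delta D/g$. Using $Y_N^\dagger Y_N=y^2$ and comparing coefficients with Eq.~(\ref{V}), one obtains the exact identity
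\begin{align}
\delta V&=\hat V_H+\tfrac12g^2\Delta^2+\omega\lambda\,\delta X\,\delta S+|N^TY_NN+\mu'\zeta|^2+\hat m^2|\zeta|^2+\tfrac12n^TQn+V_1,\label{id}\\
V_1&=\frac{\delta x}{x_0}\left[\re(N^TFN)-f_0\right]-\frac{f_0\,(\delta x)^2}{2x_0^2}.\nonumber
\end{align}
Every term is at least quadratic in the fluctuations, so Eq.~(\ref{vac}) is a stationary point. The definition of $D$ gives a second exact relation,
\begin{equation}
\omega\,\delta X=\ell+2\tau x\,\re\zeta+|\zeta|^2,\qquad\ell=\Delta+\tfrac12\delta S-\frac{\gt}{2g}\,\delta U .\label{con}
\end{equation}
These two equations display the mechanism. The $D$-term forces $|\chi_1|^2$ to follow the doublets, and the $F$-term $4y^2XS$ passes this on to the sneutrinos. The resulting coupling $\delta S\,\delta U$ is not suppressed by $M_{Z'}$.

\medskip\noindent{\bf Lemma.} \emph{Let $\lambda>0$, $\nu>0$, $\tau\in[0,1)$ and the positive definite matrix $Q$ range over compact sets, and let $z_0$ be bounded away from zero. Suppose that $m_A^2>0$, $\hat m^2>p$ and, for a fixed $\eta>0$,}
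\begin{equation}
\Theta\equiv\lambda\left[\frac{1+\gt^2/g_z^2}{g^2}+\frac{2z_0^2}{\hat m^2-p}\right]\le1-\eta .\label{stab}
\end{equation}
\emph{Then, for all sufficiently large $x_0$, the vacuum (\ref{vac}) is the global minimum of $V$, unique up to gauge transformations.}

\medskip\noindent\emph{Proof.} We use units $v=1$ and denote by $c$ and $C$ positive constants independent of the fields and of $x_0$. Define
\begin{align}
\xi^2&=\delta U^2+\Delta^2+\delta S^2+z_0^2|\zeta|^2+|n|^2,&
V_2&=\tfrac18g_z^2\delta U^2+\tfrac12g^2\Delta^2+\hat m^2|\zeta|^2,\nonumber\\
q&=V_2+\lambda\,\delta S\,\ell-2\lambda z_0|\delta S||\zeta|,&
V_3&=V_2+\omega\lambda\,\delta X\,\delta S .
\end{align}

(i) Completing squares gives
\begin{align}
q-p|\zeta|^2={}&\frac{g_z^2}8\left(\delta U-\frac{2\lambda\gt}{gg_z^2}\delta S\right)^2+\frac{g^2}2\left(\Delta+\frac{\lambda}{g^2}\delta S\right)^2\nonumber\\
&+(\hat m^2-p)\left(|\zeta|-\frac{\lambda z_0|\delta S|}{\hat m^2-p}\right)^2+\frac\lambda2(1-\Theta)\,\delta S^2 .
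\end{align}
Eq.~(\ref{stab}) implies $\hat m^2-p\ge2\lambda z_0^2$. Hence $q-p|\zeta|^2\ge c\,(\xi^2-|n|^2)$.

(ii) We have $\omega|\delta x|\le|\ell|/x_0+3|\zeta|$. This is trivial if $|\delta x|\le|\zeta|$. Otherwise $|\zeta|\le x+x_0$, and it follows on dividing Eq.~(\ref{con}) by $x+x_0$. Thus $|\delta x|\le C\xi$. Furthermore,
\begin{equation}
\left|\re(N^TFN)-f_0\right|\le\|F\|\,|N-N_0|\,|N+N_0|=\|F\|\sqrt{\delta S^2+2\nu^2|n|^2}\,.
\end{equation}
Therefore $|V_1|\le C\xi^2/x_0$ everywhere in field space.

(iii) We compare $V_3$ with $q$ by means of Eq.~(\ref{con}), in three cases.
\begin{itemize}
\item If $\delta S\ge0$ and $\delta x\le0$, then $\omega\,\delta X\ge\ell-2z_0|\zeta|$, so $V_3\ge q$.
\item If $\delta S\ge0$ and $\delta x>0$, then $|\zeta|^2-2\tau|\zeta|\,\delta x\ge-\tau^2(\delta x)^2\ge-\tau^2\delta X$. This gives $\delta X\ge\ell-2z_0|\zeta|$, so $V_3\ge\omega q$.
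\item If $\delta S<0$, then $\lambda|\delta S|\le p$ because $S\ge0$. Hence $V_3\ge q-p|\zeta|^2-2pz_0|\zeta||\delta x|/x_0$, and the last term is at most $C\xi^2/x_0$ in size by (ii).
\end{itemize}

Inserting these bounds in Eq.~(\ref{id}), using $Q>0$ and dropping non-negative terms, we find
\begin{equation}
\delta V\ge(c-C/x_0)\,\xi^2+m_A^2\left|H_1\sin\beta-H_2^c\cos\beta\right|^2 .
\end{equation}
For large $x_0$ this is non-negative. It vanishes only if the doublets are aligned with $\delta U=0$, and $x=x_0$, $\zeta=0$, $N=\pm N_0$. The two signs are related by a $B-L$ transformation. $\square$

\section{Three to six Higgs peaks with prescribed masses and rates}

\noindent{\bf Theorem 1.} \emph{Fix $\tan\beta'>1$ and $3\le k\le6$. Take any masses $0<m_1<\dots<m_k$ and any positive weights with $\sum_iw_i=1$ such that}
\begin{equation}
\Sigma<\Mb^2<\langle m^2\rangle .\label{main}
\end{equation}
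\emph{For all sufficiently large $M_{Z'}$ and $m_A$, there are $y<g/2$, $\mu'$, $\lambda_t>0$ and soft terms for which (\ref{vac}) is the global minimum of $V$ and the $k$ lightest neutral scalars have exactly the masses $m_i$. Their weights are $(1-\epsilon)w_i$, where $\epsilon\to0$ in the decoupling limit. For $k\le4$ all parameters can be real.}

\medskip
The first inequality in Eq.~(\ref{main}) is Eq.~(\ref{RPC}) with $\gt$ replaced by $g_z$. For $\gt=-0.12$, this enlarges the accessible range of $\Sigma$ by a factor of about 38. The second inequality only expresses $\lambda_t>0$.

The condition is easily met. Averaging $(m_k^2-m_i^2)(m_i^2-m_1^2)/m_i^2\ge0$ gives $\langle m^2\rangle\le m_1^2+m_k^2-m_1^2m_k^2\langle m^{-2}\rangle$, whence the classical bound $\Sigma\le(m_k-m_1)^2$ \cite{SM}. For $\tan\beta=5$ one has $\Mb=84.2$ GeV, so Eq.~(\ref{main}) holds for all masses between 85 and 169 GeV, whatever the weights.

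We prove the theorem in three steps.

\medskip\noindent\emph{Step 1: the light mass matrix.} Let $\hat m$ and $\mu'>0$ grow in proportion to $x_0$, with $\tau$, $\lambda$, $\nu$ and $Q$ fixed. To first order in the fluctuations,
\begin{equation}
\delta S=\sqrt2\,\nu n_1^R,\qquad N^TY_NN=\sqrt2\,y\nu\,(n_2^R+in_2^I),\qquad 2\omega x_0\,\delta x=\omega\,\delta X=\ell+2z_0\,\re\zeta .\label{lin}
\end{equation}
The field $A$ does not mix. For the other physical fields we use seven light coordinates $(h,n_1^R,n)$ and four heavy ones $(\Delta,\,z_0\re\zeta,\,z_0\im\zeta,\,m_AH)$. Let $P$ be the Hessian of $V$ and $G$ the kinetic matrix in these coordinates. The squared masses are the roots of $\det(P-sG)$, and
\begin{equation}
\left[(P-sG)^{-1}\right]_{hh}=\sum_i\frac{w_i}{m_i^2-s}.
\end{equation}

In these coordinates $\delta x$ and $\delta\chi_2$ are ${\cal O}(1/x_0)$. Projecting out the $B-L$ Goldstone mode changes the kinetic term by $-[\partial(z_0\im\zeta+\frac12\nu\,\im N_1)]^2/(x_0^2+z_0^2+\nu^2/4)$. Thus $P$ and $G$ are analytic in $1/x_0$, $1/m_A$ and the remaining parameters. At $1/x_0=1/m_A=0$ the term $V_1$ drops out, $G$ is the projector on the light coordinates, and the heavy block of $P$ is positive definite.

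It follows that four masses diverge. The other masses, and their weights, tend to those of the matrix $K$ obtained by minimising the quadratic potential over the heavy coordinates. Each simple eigenvalue of $K$, together with its weight, continues analytically to small non-zero $1/x_0$ and $1/m_A$.

Minimising over $m_AH$ and $\Delta$ gives $H=0$ and $\Delta=-\lambda\,\delta S/g^2$, and leaves
\begin{align}
V^{(2)}={}&\tfrac12m_{h0}^2h^2-\frac{\lambda\Mt}{g}\,h\,\delta S+\frac\lambda2\left(1-\frac\lambda{g^2}\right)\delta S^2+2\lambda z_0\,\delta S\,\re\zeta\nonumber\\
&+|N^TY_NN+\mu'\zeta|^2+\hat m^2|\zeta|^2+\tfrac12n^TQn .\label{V2}
\end{align}
Minimising over $\zeta$ replaces the $\zeta$-dependent terms by $-|\mu'N^TY_NN+\lambda z_0\delta S|^2/M_\chi^2$, where $M_\chi^2=\hat m^2+\mu'^2$. Define
\begin{equation}
\kappa=2\lambda\nu z_0/M_\chi,\qquad d=\omega p\,\hat m^2/M_\chi^2 .
\end{equation}
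In the basis $(h,n_1^R,n)$, and with $e_j$ denoting unit vectors, the result is
\begin{equation}
K=\begin{pmatrix}
m_{h0}^2&-\sqrt2\lambda\nu\Mt/g&0\\[2pt]
-\sqrt2\lambda\nu\Mt/g&\;2p(1-\lambda/g^2)-\kappa^2\;&-\kappa\sqrt{\omega p-d}\;e_1^T\\[2pt]
0&-\kappa\sqrt{\omega p-d}\;e_1&Q+d\,(e_1e_1^T+e_5e_5^T)
\end{pmatrix}.\label{K}
\end{equation}

\medskip\noindent\emph{Step 2: inversion.} We use the standard reconstruction of a Jacobi matrix from spectral data \cite{dBG}. Apply the Gram--Schmidt process to the $k$ vectors with components $\sqrt{w_i}\,m_i^{2j}$, $j=0,\dots,k-1$. In the resulting basis, ${\rm diag}(m_i^2)$ becomes a tridiagonal matrix $J$, with diagonal entries $a_1,\dots,a_k$ and off-diagonal entries $b_1,\dots,b_{k-1}>0$. These depend analytically on the data, and the eigenvectors of $J$ have squared first components $w_i$. In particular, $a_1=\langle m^2\rangle$ and $(J^{-1})_{11}=\langle m^{-2}\rangle$.

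Eq.~(\ref{main}) says that $0<(a_1-\Mb^2)(J^{-1})_{11}<1$. Hence $J$ stays positive definite when $a_1$ is lowered to $\Mb^2$. Let $J'$ be $J$ without its first two rows and columns. Taking the Schur complement of the lowered matrix onto its $(2,2)$ entry gives $a_2-b_1^2/\Mb^2-b_2^2(J'^{-1})_{11}>0$. We can therefore pick $d$ with
\begin{equation}
\frac{b_2^2}{a_2-b_1^2/\Mb^2}<d<\frac1{(J'^{-1})_{11}} .\label{d}
\end{equation}
Next, let $p>d/\omega$ solve the (quadratic) equation
\begin{equation}
2p-\frac{b_2^2}{\omega p-d}=a_2+\frac{b_1^2}{\Mt^2}.\label{p}
\end{equation}
There is exactly one such solution, since the left side increases from $-\infty$ to $+\infty$ on this interval. With any $\Lambda>m_k$, set
\begin{gather}
\lambda=\frac{g^2b_1^2}{2p\Mt^2},\qquad \nu^2=\frac p\lambda,\qquad y^2=\frac{\omega\lambda}4,\qquad
\lambda_t=\frac{a_1-\Mb^2}{2v^2\sin^4\beta},\qquad\kappa^2=\frac{b_2^2}{\omega p-d},\nonumber\\
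M_\chi=\frac{2\lambda\nu z_0}{\kappa},\qquad\hat m^2=\frac{d}{\omega p}M_\chi^2,\qquad\mu'^2=M_\chi^2-\hat m^2,\qquad
Q=(J'-d\,e_1e_1^T)\oplus\Lambda^2\,\mathbf 1_{7-k}.\label{sol}
\end{gather}
Substitution in Eq.~(\ref{K}) shows that, up to signs of the fields, $K$ is the direct sum of $J$ and a diagonal matrix with entries at least $\Lambda^2$. The limiting peaks are thus the prescribed ones. For $k\le4$, $Q$ does not mix $n^R$ with $n^I$, so all parameters are real.

\medskip\noindent\emph{Step 3: stability and finite masses.} The upper bound in Eq.~(\ref{d}) makes $Q$ positive definite. As $x_0\to\infty$, Eqs.~(\ref{p}) and (\ref{sol}) give
\begin{equation}
2p\,(1-\Theta)\;\to\;2p-\frac{b_1^2}{\Mt^2}-\frac{b_1^2}{\Mb^2}-\frac{\kappa^2\omega p}{d}=a_2-\frac{b_1^2}{\Mb^2}-\frac{b_2^2}d ,
\end{equation}
which is positive by the lower bound in Eq.~(\ref{d}). The Lemma therefore applies, uniformly for input spectra near the given one. Also $\Theta<1$ implies $\lambda<g^2$, so $y<g/2$.

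Finally, keep $d$ and $\Lambda$ fixed and map the input spectrum to the $k$ lowest physical masses and their weights, normalised to unit sum. By Step 1 this map is analytic, and by Step 2 it is the identity at $1/x_0=1/m_A=0$. By the implicit function theorem, for all large $x_0$ and $m_A$ a nearby input yields exactly the required output. Since $M_{Z'}$ is continuous and unbounded in $x_0$, all large values of $M_{Z'}$ occur. $\square$

\medskip
The weights translate directly into rates. Suppose that $m_k<2m_1$, so that no peak decays into two scalars, and that the other superpartners are heavy. (The right-handed neutrino masses, $2yx_0$, and $\mu'$ grow with $M_{Z'}$.) In the decoupling limit each peak then has SM branching ratios. Its signal strength in $ZZ\to4l$, $\gamma\gamma$ and every other SM channel is $w_i$, relative to a SM Higgs boson of mass $m_i$.

Tab.~\ref{tab} evaluates the formulae for a triple peak, with the gauge couplings, $\tan\beta$ and $\tan\beta'$ of the benchmark of Ref.~\cite{AKM}. It has states at 125.1 and 136.5 GeV and also one at 95.4 GeV. The latter has nearly twice the weight that Eq.~(\ref{RPC}) allows with $R$-parity. This point illustrates the construction and is not a fit to data.

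\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
\multicolumn{6}{|c|}{Inputs}\\ \hline
$g_{BL}$&$\gt$&$\tan\beta$&$\tan\beta'$&$m_i$&$w_i$\\ \hline
0.55&$-0.12$&5&1.15&95.4, 125.1, 136.5&0.08, 0.91, 0.01\\ \hline
\multicolumn{6}{|c|}{Jacobi matrix and choice of $d$ (giving $p=2.00\times10^4$)}\\ \hline
$a_1$&$a_2$&$a_3$&$b_1$&$b_2$&$d$\\ \hline
15156&9897&18331&1810&1533&4688\\ \hline
\multicolumn{6}{|c|}{Outputs}\\ \hline
$y$&$\nu$&$\lambda_t$&$\hat m/M_{Z'}$&$\mu'/M_{Z'}$&$\Theta$\\ \hline
0.090&387&0.072&0.766&0.154&0.78\\ \hline
\end{tabular}
\caption{A CP-conserving triple-peak point in the decoupling limit. The soft terms follow from Eqs.~(\ref{soft}) and (\ref{sol}). The masses and $\nu$ are in GeV, while $a_j$, $b_j$, $d$ and $p$ are in GeV$^2$.}
\label{tab}
\end{table}

\section{Five and nine Higgs peaks}

The remaining peaks allowed by the Proposition appear when $\chi_2$ is kept light.

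\medskip\noindent{\bf Theorem 2.} \emph{Nine peaks of distinct masses occur at a global minimum of $V$. Five occur at a global minimum with real parameters.}

\medskip\noindent\emph{Proof.} Keep $\lambda$, $\nu$, $z_0$, $\hat m$ and $\mu'$ fixed and positive as $x_0\to\infty$, so that $\tau\to0$ and $\omega\to1$. Take $\lambda<g^2/(1+\gt^2/g_z^2)$ and $\hat m$ large enough for Eq.~(\ref{stab}). Let $Q$ be positive definite and tridiagonal, with non-zero off-diagonal entries. By the Lemma, the vacuum is the global minimum.

Step 1 above now applies with $\zeta=(\zeta^R+i\zeta^I)/\sqrt2$ among the light coordinates, so the light mass matrix is the Hessian of Eq.~(\ref{V2}). In the order
\begin{equation}
(h,\;n_1^R,\;\zeta^R,\;n_2^R,\;n_3^R,\;n_3^I,\;n_1^I,\;n_2^I,\;\zeta^I)
\end{equation}
it is tridiagonal, with off-diagonal entries
\begin{equation}
-\sqrt2\lambda\nu\Mt/g,\quad2\lambda\nu z_0,\quad\sqrt p\,\mu',\quad Q_{12},\quad Q_{23},\quad Q_{34},\quad Q_{45},\quad\sqrt p\,\mu' .
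\end{equation}
None vanishes, so the eigenvalue equation determines each eigenvector recursively from its $h$ component. All nine eigenvalues are therefore simple and have non-zero weight. If instead $Q_{23}=0$, all parameters are real and the same argument applies to the first five fields. $\square$

\section{Conclusions}

The double peak of Ref.~\cite{AKM} is the most that the BLSSM with a heavy $Z'$ and a heavy second doublet can produce while $R$-parity is conserved. With a sneutrino VEV, the exact maximum is five peaks without CP violation and nine with it. Up to four and six peaks, respectively, can be given any masses and signal strengths that satisfy Eq.~(\ref{main}), at the global minimum of the potential. Observing such a spectrum would by itself imply neither a minimum size of $|\gt|$ nor an upper limit on $M_{Z'}$. We have not determined which spectra with more peaks than this occur at a global minimum.

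These results concern the potential (\ref{V}), and we have not examined squark and slepton directions. The soft terms are non-universal and tuned at the level of $m_i^2/M_{Z'}^2$. Loops of the heavy $B-L$ states, which we have not computed, would require them to be readjusted. In the construction of Sect.~IV, $m_N^2$ and $T_N$ span all the sneutrino mass terms such loops can generate. Since $R$-parity is broken, the lightest superpartner is unstable.

The scenario is directly testable. Each peak has SM branching ratios and the signal strengths add up to one, so any additional peak must be accompanied by an equal deficit in all rates of the 125 GeV boson.

\end{document}
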